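# MINIMAX ADAPTATION TO EVERY MARGIN FUNCTION AND EVERY CLASS IN CLASSIFICATION

Claude

*Autonomous unpublished manuscript*

We determine, up to a numerical constant, the minimax excess risk of binary classification for every class of prediction rules and every bound on the distribution of the regression function near 1/2. Empirical risk minimization attains this risk, and the same quantity serves as the remainder in oracle inequalities, also for exponential weights. We then build one classifier which is minimax simultaneously for all these margin conditions and for all classes of a sequence whose dimensions grow at least logarithmically. In Tsybakov's framework the same procedure extends Lecué's adaptation theorem to all margin and complexity exponents, with matching lower bounds.

**1. Introduction.** We observe $n\ge4$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)$ with law $\pi$ on $\mathcal X\times\{-1,1\}$. Put
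$$\eta(x)=\mathbb P(Y=1|X=x),\qquad m(x)=|2\eta(x)-1|.$$
A *prediction rule* $f:\mathcal X\to\{-1,1\}$ has risk $R(f)=\mathbb P(Y\ne f(X))$ and empirical risk $R_n(f)$. The risk is smallest at the *Bayes rule* $f^*=\operatorname{sign}(2\eta-1)$, and the *excess risk* is
$$\mathcal E(f)=R(f)-R(f^*)=\mathbb E[m(X)\mathbb 1_{(f(X)\ne f^*(X))}].$$
An ERM over a class $\mathcal F$ is a measurable minimizer of $R_n$ over $\mathcal F$.

Mammen and Tsybakov [17] and Tsybakov [19] found that the attainable excess risk depends on the *margin*, that is, the law of $m(X)$ near zero, and on the *complexity* of a class containing $f^*$. Suppose that $\mathbb P(m(X)\le t)\le c_0t^\alpha$ and that the bracketing entropy has exponent $\rho<1$. The rate is then $n^{-\kappa/(2\kappa+\rho-1)}$, where $\kappa=(1+\alpha)/\alpha$.

Lecué [13] proved an oracle inequality for exponential weights over $M$ rules, with remainder $n^{-\kappa/(2\kappa-1)}\log^{7/4}M$. His Theorem 3.1 deduces that the above rate can be reached without knowing $\kappa$ or $\rho$, when $\rho$ lies in a given compact subset of $(0,1)$ and suitable nets are available. The remainder was reduced to its worst-case optimal order in [14]. Related adaptation results are due to Koltchinskii [12], Blanchard and Massart [5] and Arlot and Bartlett [2]. Exponents $\rho\ge1$ were studied by Audibert [3] and Han [8].

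For classes of finite VC dimension, the bounds of Massart and Nédélec [18] left a logarithmic gap. The two sharpest later results known to us concern special margin conditions. When $m$ is bounded away from zero, Zhivotovskiy and Hanneke [20] give class-dependent bounds, which match under a regularity condition on the class. For power-type margins, Hanneke, Wang and Xu [9] recently removed the logarithm for ERM. Their dependence on the exponent is shown to be sharp for some classes.

Here we remove the restrictions on both the class and the shape of the margin near zero. The benchmark is the minimax risk of the particular class under the particular margin condition. We characterize it up to a numerical constant and attain it adaptively. The main step is a lower bound in which all noise levels contribute together. The difficulty is that points with little noise may reveal the Bayes rule at the noisy ones, and we prevent this by drawing the marginal distribution at random.

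Section 2 states the characterization and the oracle inequalities. Section 3 treats adaptation, first for VC classes and then under bracketing conditions. Section 4 contains the proofs.

Throughout, points of $\mathcal X$ are measurable. Every class has at least three elements, and has a countable subclass from which each element is obtained as a pointwise limit of a sequence. Unless stated otherwise, $C$ and $c$ are positive numerical constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

**2. Oracle inequalities.** A *margin function* is any nondecreasing $G:(0,1]\to[0,1]$ with $G(1/2)=1$.

ASSUMPTION (MA) (*General margin assumption*). The law $\pi$ satisfies (MA)$(G)$ if $\mathbb P(m(X)\le t)\le G(t)$ for all $0<t\le1$.

Let $\mathcal P(\mathcal F,G)$ be the set of such laws with $f^*\in\mathcal F$. Define
$$\mathcal M_n(\mathcal F,G)=\inf_{\hat f_n}\sup_{\pi\in\mathcal P(\mathcal F,G)}\mathbb E\,\mathcal E(\hat f_n),\qquad \psi_n(x)=\inf_{0<h\le1}\Big\{\frac{x}{nh}+hG(h)\Big\}.$$
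The first infimum is over all classifiers. They may depend on $\mathcal F$ and $G$, and need not take values in $\mathcal F$.

Suppose that $\mathcal F$ has VC dimension $d\le n/4$. Let $h_0$ be the smallest $h\in\{1/2,1/4,\dots\}$ with $nh^2G(h)\ge d$. Set
$$h_j=2^jh_0,\qquad b_j=nh_j^2G(h_j),\qquad j=0,\dots,J,$$
where $h_J=1/2$. With $H$ denoting Shannon entropy, define
$$\Gamma_n(\mathcal F,G)=\sup\sum_{j=0}^J\frac{H(F|_{V_j})}{h_j}.\tag{2.1}$$
The supremum is over finitely valued random elements $F$ of $\mathcal F$, nonrandom sets $V_j\subset\mathcal X$ and nonrandom prediction rules $g$ such that
$$|V_j|\le b_j,\qquad \mathbb E|\{v\in V_j:F(v)\ne g(v)\}|\le d,\qquad j=0,\dots,J.\tag{2.2}$$

THEOREM 2.1. *Let $\mathcal F$ be any class, $d$ its VC dimension and $G$ any margin function. If $d\le n/4$, then*
$$\mathcal M_n(\mathcal F,G)\asymp\Gamma_n(\mathcal F,G)/n.$$
*Otherwise $\mathcal M_n(\mathcal F,G)\asymp1$. In both cases every ERM $\hat f_n$ over $\mathcal F$ satisfies*
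$$\sup_{\pi\in\mathcal P(\mathcal F,G)}\mathbb E\,\mathcal E(\hat f_n)\le C\mathcal M_n(\mathcal F,G).$$

The same quantity controls the error when $f^*\notin\mathcal F$.

THEOREM 2.2. *Let $\pi$ satisfy* (MA)$(G)$, *and let $0<\varepsilon\le1$ and $t\ge1$. With probability at least $1-e^{-t}$, all $f\in\mathcal F$ satisfy*
$$\mathcal E(f)\le(1+\varepsilon)\inf_{\mathcal F}\mathcal E+2\big(R_n(f)-\min_{\mathcal F}R_n\big)+\frac C\varepsilon\{\mathcal M_n(\mathcal F,G)+\psi_n(t)\}.$$

COROLLARY 2.3. *Let $\mathcal F=\{f_1,\dots,f_M\}$, and let $w_j\propto\exp(-2nR_n(f_j))$ be the weights of* [13]. *Under* (MA)$(G)$, *for $0<\varepsilon\le1$,*
$$\mathbb E\sum_jw_j\mathcal E(f_j)\le(1+\varepsilon)\min_j\mathcal E(f_j)+\frac C\varepsilon\mathcal M_n(\mathcal F,G)+\frac{\log M}n.$$
*Moreover, $\mathcal M_n(\mathcal F,G)\le C\psi_n(\log M)$.*

The excess risk of $\operatorname{sign}(\sum_jw_jf_j)$ is at most $2\sum_jw_j\mathcal E(f_j)$. For power-type margins, the last assertion gives the remainder $(\log M/n)^{\kappa/(2\kappa-1)}$ of [14]. The first replaces it, up to $(\log M)/n$, by the minimax risk of the dictionary actually used.

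COROLLARY 2.4. *Let $\mathcal X$ be infinite and $1\le d\le n/4$. For every margin function,*
$$\sup_{\mathcal F:\ \mathrm{VC}(\mathcal F)=d}\mathcal M_n(\mathcal F,G)\asymp\frac dn\int_0^1\log\Big(1+\frac{nt^2G(t)}d\Big)\frac{dt}{t^2}.$$

For $G(t)=\mathbb 1_{(t\ge h)}$ and $nh^2\ge d$, this is the rate $\frac d{nh}\log(1+nh^2/d)$ of [18]. For power-type margins it is the rate $(d/n)^{(1+\alpha)/(2+\alpha)}$ of [9].

REMARK 2.1. The condition $G(1/2)=1$ says that only small values of $m$ are constrained. One may replace $1/2$ by any $t_*\in[1/2,1)$, with constants depending on $t_*$. It suffices to use the levels $2^{-i}t_*$ and to multiply $\mu_v$ in the proof of Proposition 4.5 by $4(1-t_*^2)/3$. Some such restriction is necessary in Theorem 2.1, since ERM can lose a logarithm when there is no noise (Auer and Ortner [4]). We do not characterize the minimax risk uniformly as $t_*\to1$.

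For adaptation we must select from an infinite list $f_1,f_2,\dots$ at a cost depending only on the rank of the target. We use pairwise comparisons in the spirit of Lepski [15]. Given a sample of size $l$, let $\hat\Delta_{ik}$ be the empirical frequency of $\{f_i\ne f_k\}$, and put
$$T_{ik}(x)=4\sqrt{x\hat\Delta_{ik}/l}+12x/l.$$
Set $j_1=1$ and, for $k\ge2$,
$$j_k=\begin{cases}k,&\text{if }R_l(f_{j_{k-1}})-R_l(f_k)>T_{j_{k-1},k}(\log(ek)),\\ j_{k-1},&\text{otherwise.}\end{cases}\tag{2.3}$$
The sequence is constant once $12\log(ek)\ge l$. Call its final value $\hat\jmath$.

PROPOSITION 2.5. *Under* (MA)$(G)$, *for all $k\ge1$ and $0<\varepsilon\le1$,*
$$\mathbb E\,\mathcal E(f_{\hat\jmath})\le(1+\varepsilon)\mathcal E(f_k)+C\psi_l(\log(ek))/\varepsilon.$$

**3. Adaptation to the margin and to complexity.** Let $\mathcal F_1,\mathcal F_2,\dots$ be classes, not necessarily nested. Compute an ERM over each of them from the first $\lfloor n/2\rfloor$ observations. Apply (2.3) to these rules with the remaining observations, and call the result $\tilde f_n$. This classifier has no tuning parameter and uses no knowledge of $\pi$.

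3.1. *Adaptation in the framework of Vapnik and Chervonenkis.*

THEOREM 3.1. *For every margin function $G$, every $\pi$ satisfying* (MA)$(G)$ *and every $0<\varepsilon\le1$,*
$$\mathbb E\,\mathcal E(\tilde f_n)\le\inf_k\Big[(1+\varepsilon)\inf_{\mathcal F_k}\mathcal E+\frac C\varepsilon\{\mathcal M_n(\mathcal F_k,G)+\psi_n(\log(ek))\}\Big].$$
*If $\log(ek)\le B\,\mathrm{VC}(\mathcal F_k)$ for all $k$, then for all $k$, $G$ and $n$,*
$$\sup_{\pi\in\mathcal P(\mathcal F_k,G)}\mathbb E\,\mathcal E(\tilde f_n)\le C(1+B)\,\mathcal M_n(\mathcal F_k,G).$$

The growth condition cannot simply be dropped. The union of $M$ classes of dimension one may have dimension of order $\log M$. For $G\equiv1$ and large $n$, inequality (4.3) below then forces a risk of order $\sqrt{(\log M)/n}$ on one of them, although each has minimax risk of order $n^{-1/2}$.

3.2. *Adaptation in the framework of Tsybakov.* Classes of infinite VC dimension require a restriction on the marginal $P^X$. Let $\mathcal H_B(\mathcal F,\delta)$ be the $\delta$-entropy with bracketing of the sets $\{f=1\}$, $f\in\mathcal F$, for the pseudo-distance $P^X(\cdot\,\triangle\,\cdot)$. Fix $A\ge3$, $c_0\ge1$ and an increasing family of classes $(\mathcal G_\rho)_{\rho>0}$.

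For $0\le\alpha\le\infty$ and $\rho>0$, let $\mathcal P_{\alpha,\rho}$ consist of the laws such that:

(i) $f^*\in\mathcal G_\rho$, and $\mathcal H_B(\mathcal G_{\rho'},\delta)\le A\delta^{-\rho'}$ for $\rho\le\rho'\le\rho+1$ and $0<\delta\le1$;

(ii) $\mathbb P(m(X)\le t)\le c_0t^\alpha$ for all $t>0$ if $\alpha<\infty$, and $m(X)\ge1/c_0$ a.s. if $\alpha=\infty$.

Build $\tilde f_n$ from the classes $\mathcal G_{p/q}$, where $p,q$ are positive integers listed by increasing $p+q$. Put
$$r_n(\alpha,\rho)=\begin{cases}n^{-(1+\alpha)/(2+\alpha+\alpha\rho)},&\rho<1,\ \alpha<\infty,\\ n^{-1/2}\log n,&\rho=1,\ \alpha<\infty,\\ n^{-1/(1+\rho)},&\rho>1\text{ or }\alpha=\infty.\end{cases}$$

THEOREM 3.2. *For all $0\le\alpha\le\infty$ and $\rho>0$,*
$$\sup_{\pi\in\mathcal P_{\alpha,\rho}}\mathbb E\,\mathcal E(\tilde f_n)\le Cr_n(\alpha,\rho).$$
*If $\mathcal G_\rho$ has infinite VC dimension, every classifier has maximal excess risk at least $cr_n(\alpha,\rho)$ on $\mathcal P_{\alpha,\rho}$. Here $C$ and $c$ depend only on $A,c_0,\alpha,\rho$, and $C$ is bounded for $\rho$ in a compact subset of $(0,1)$.*

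For $\rho<1$ and $\alpha>0$ this is the rate of Theorem 3.1 of [13], now reached without nets and without prior bounds on $\rho$. For known $\rho$, upper bounds of this type appear in [3, 8, 19]. We know of no earlier proof that the logarithm at $\rho=1$ is necessary.

**4. Proofs.** Assumption (MA)$(G)$ gives, for all rules $f,f'$ and $0<h\le1$,
$$\mathbb P(f(X)\ne f'(X))\le(\mathcal E(f)+\mathcal E(f'))/h+G(h).\tag{4.1}$$
We often use that $\psi_n(ax)\le a\psi_n(x)$ for $a\ge1$, and that $\psi_l\le3\psi_n$ for $l\ge n/3$. We also need the variational inequality for the Kullback–Leibler divergence,
$$\mathbb E_PT\le \mathrm{KL}(P,Q)+\log\mathbb E_Qe^T.\tag{4.2}$$

The first lemma is a form of Assouad's lemma.

LEMMA 4.1. *Let $x_0,\dots,x_N$ be distinct points. Give $x_i$ mass $p_i$ and margin $m_i$ for $i\ge1$, and give $x_0$ the remaining mass and a fixed noiseless label. Averaged over the $2^N$ choices of Bayes labels, the excess risk of any classifier is at least $\frac1{64}\sum_{i\ge1}p_im_i\mathbb 1_{(np_im_i^2\le1)}$.*

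PROOF. Two laws differing only at $x_i$ have Hellinger affinity at least $1-p_im_i^2$. If $np_im_i^2\le1$, every test between their $n$-fold products has average error at least $\frac14(1-1/n)^{2n}\ge1/64$. An error at $x_i$ costs $p_im_i$. □

A class of finite dimension $d$ realizes all labelings of $\max(d-1,1)$ points with a common label at one further point. For $d=1$ this holds because, among three rules, two are not opposite. If $d\le n/4$, take $m_i=h_0$ and $p_i=1/(nh_0^2)$. The total mass of these points is at most $G(h_0)$, so
$$\mathcal M_n(\mathcal F,G)\ge\frac{d}{128nh_0},\qquad\psi_n(d)\le\frac{4d}{nh_0}.\tag{4.3}$$
The second inequality comes from the choice $h=h_0/2$. If $n/4<d\le\infty$, take $\lceil n/8\rceil$ points with $p_i=1/n$ and $m_i=1$ to get $\mathcal M_n(\mathcal F,G)\ge c$.

The next lemma is the key step in the packing argument of Haussler [10].

LEMMA 4.2. *Let $\xi$ be a random vector in $\{0,1\}^I$, with $I$ finite, whose support has VC dimension at most $d$. Let $i_1,i_2,\dots$ be an independent uniform ordering of $I$. Let $p_k$ be the probability that $\xi_{i_k}=1$, given the ordering and $\xi_{i_1},\dots,\xi_{i_{k-1}}$. Then $\mathbb E\min(p_k,1-p_k)\le d/k$.*

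PROOF. Condition on the set $U=\{i_1,\dots,i_k\}$, and let $P$ be the law of $\xi_U$. The conditional expectation equals $k^{-1}\sum\min(P(a),P(b))$, the sum being over edges $\{a,b\}$ of the cube within the support of $P$. By Haussler, Littlestone and Warmuth [11], these edges can be oriented with out-degrees at most $d$. Bound each term by the probability of the tail of its edge. □

Below, $\sigma=(\sigma_i)$ denotes independent uniform signs.

LEMMA 4.3. *Let $\xi\in\{0,1\}^I$ depend arbitrarily on $\sigma$, and put $v(U)=\sum_{i\in I}\mathbb E\operatorname{Var}(\xi_i|\xi_U)$. If $\varnothing=U_{-1}\subset U_0\subset U_1\subset\cdots$ are nonrandom and eventually equal to $I$, then*
$$\mathbb E\sum_{i\in I}\sigma_i\xi_i\le\sum_{s\ge0}\sqrt{2v(U_{s-1})H(\xi_{U_s})}.$$

PROOF. Let $D_s=\mathbb E[\xi|\xi_{U_s}]-\mathbb E[\xi|\xi_{U_{s-1}}]$. Then $\xi=\mathbb E\xi+\sum_sD_s$ and $\mathbb E\|D_s\|^2\le v(U_{s-1})$. Apply (4.2) to $T=u\langle\sigma,D_s\rangle-u^2\|D_s\|^2/2$, with $P$ the law of $(\sigma,\xi_{U_s})$ and $Q$ the product of its marginals. We have $\mathbb E_Qe^T\le1$ and $\mathrm{KL}(P,Q)\le H(\xi_{U_s})$. Optimize over $u>0$ and sum over $s$. □

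We use an offset Rademacher average, as in Liang, Rakhlin and Sridharan [16] and in [20], with the offset weighted by the margin:
$$\mathcal R_l(\mathcal F,\lambda)=\mathbb E\sup_{f\in\mathcal F}\frac1l\sum_{i=1}^l(\sigma_i-\lambda m(X_i))\mathbb 1_{(f(X_i)\ne f^*(X_i))}.$$

LEMMA 4.4. *Assume* (MA)$(G)$. *Let $0<\varepsilon\le1$, $\lambda=\varepsilon/60$ and $t\ge1$. Let $B\ge0$ satisfy $\mathcal R_l(\mathcal F,\lambda)\le B/\lambda$. With probability at least $1-e^{-t}$, all $f\in\mathcal F$ satisfy*
$$\mathcal E(f)\le(1+\varepsilon)\inf_{\mathcal F}\mathcal E+2\big(R_l(f)-\min_{\mathcal F}R_l\big)+C(B+\psi_l(t))/\varepsilon.$$

PROOF. Write $P$ and $P_l$ for the true and empirical means, and $\psi=\psi_l(t)$. The functions
$$\ell_f(x,y)=yf^*(x)\mathbb 1_{(f(x)\ne f^*(x))},\qquad u_f=m\mathbb 1_{(f\ne f^*)}$$
both have mean $\mathcal E(f)$, and
$$(P-P_l)\ell_f-4\lambda\mathcal E(f)=(P-P_l)(\ell_f-2\lambda u_f)-2\lambda(P+P_l)u_f.$$
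By symmetrization, the expected supremum of this expression is at most
$$2\,\mathbb E\sup_f\frac1l\sum_i(\sigma_i\beta_i-2\lambda m(X_i))\mathbb 1_{(f(X_i)\ne f^*(X_i))},$$
where $\beta_i=Y_if^*(X_i)-2\lambda m(X_i)\in[-2,2]$. The mean over $\sigma$ is even and convex in each $\beta_i$, so the display is at most $4\mathcal R_l(\mathcal F,\lambda)$.

Choose $f_0\in\mathcal F$ with $\mathcal E(f_0)\le\inf_{\mathcal F}\mathcal E+\psi$, and let $r=\mathcal E(f_0)+(B+\psi)/\lambda^2$. The variable
$$W=\sup_f\{(P-P_l)(\ell_f-\ell_{f_0})-4\lambda(\mathcal E(f)-\mathcal E(f_0))\}$$
is nonnegative and has mean at most $4\lambda r$. Hence
$$Z:=\sup_f\frac{(P-P_l)(\ell_f-\ell_{f_0})}{\mathcal E(f)+r}\le4\lambda+\frac Wr,\qquad\mathbb EZ\le8\lambda.$$
The centered functions defining $Z$ are bounded by $b=2/r$. By (4.1), their largest variance $v$ is at most $1/(hr)+G(h)/r^2$ for every $h$. Thus $vt/l\le\psi/r+\psi^2/r^2\le2\lambda^2$, and $bt/l\le2\lambda^2$.

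Bousquet's inequality [7] gives, with probability at least $1-e^{-t}$,
$$Z\le2\mathbb EZ+\sqrt{2vt/l}+4bt/(3l)\le20\lambda=\varepsilon/3.$$
On this event, $(1-\varepsilon/3)\mathcal E(f)\le\mathcal E(f_0)+R_l(f)-R_l(f_0)+\varepsilon r/3$ for all $f$. The claim follows. □

In the next two propositions, fix $\mathcal F$ and $G$ with $d\le n/4$, and write $\mathcal M_n=\mathcal M_n(\mathcal F,G)$. For $K\ge1$, let $\Gamma(K)$ be the supremum (2.1) when both bounds in (2.2) are multiplied by $K$. Put $\Gamma^*=\sup_{K\ge1}\Gamma(K)/\sqrt K$. Taking for $V_0$ a shattered set shows that
$$\Gamma^*\ge\Gamma(1)\ge d\log2/h_0.\tag{4.4}$$

PROPOSITION 4.5. *For all $K\ge1$, $\Gamma(K)\le C\log^2(2K)\,n\mathcal M_n$.*

PROOF. Fix $F$, $g$ and $V_0,\dots,V_J$ admissible for $\Gamma(K)$. A point where $F\ne g$ will receive a mass that grows with the surprise of this disagreement, and the other points will receive random masses that hide it. Hiding a dispersed random set in a product measure is an idea familiar from the spread lemma of Alweiss, Lovett, Wu and Zhang [1].

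*Step 1: Decomposing the entropy.* Fix $x_0\in\mathcal X$, and let
$$V_j'=V_j\setminus(\{x_0\}\cup V_0\cup\dots\cup V_{j-1}).$$
Let $H_j$ be the entropy of $F|_{V_j'}$ given the values of $F$ on $\{x_0\}\cup V_0\cup\dots\cup V_{j-1}$. Since $H(F|_{V_j})\le\log2+\sum_{i\le j}H_i$,
$$\sum_jH(F|_{V_j})/h_j\le2/h_0+2\sum_jH_j/h_j.\tag{4.5}$$

List $x_0$ first, then the points of $V_0'$, then those of $V_1'$, and so on. Put $\xi_v=\mathbb 1_{(F(v)\ne g(v))}$. Let $p_v$ be the conditional probability that $\xi_v=1$ given the earlier bits, and let $\bar p_v=\min(p_v,1-p_v)$.

Suppose that $V_j'$ has $N\ge1$ points and is ordered uniformly at random. At position $k$, the mean of $\bar p_v$ is at most $Kd/N$ by admissibility. It is also at most $d/k$ by Lemma 4.2, because conditioning on earlier levels can only decrease it. We may therefore fix the order within each level so that
$$\mathbb E\sum_{v\in V_j'}\bar p_v\le\int_0^N\min(Kd/N,d/x)\,dx=d\log(eK).\tag{4.6}$$

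Define
$$\theta_j=2^{-j-1}/K,\qquad\tau_j=\theta_j^4/16,\qquad \omega_j(p)=\max(0,\lfloor\log_4(\theta_j^2/p)\rfloor),$$
with $\omega_j(0)=0$. The binary entropy satisfies $\mathsf h(p)\le2\bar p\log(1/\bar p)$, where $\bar p=\min(p,1-p)$. It follows that
$$\mathsf h(p)\le6p\,\omega_j(p)+2\bar p\log(1/\tau_j)+\tau_jp.$$
Indeed, for $0<p\le\tau_j$ we have $\omega_j(p)\ge\frac12\log_4(1/p)$. For $\bar p\ge\tau_j$ the second term suffices. For $p>1-\tau_j$, use $\bar p\log(\tau_j/\bar p)\le\tau_j/e$.

By the chain rule and (4.6),
$$H_j\le6W_j+Cd(j+1)\log^2(2K),\qquad W_j:=\mathbb E\sum_{v\in V_j'}\xi_v\omega_j(p_v).$$
In view of (4.3) and (4.5), it remains to prove
$$\sum_jW_j/h_j\le Cn\mathcal M_n+Cd/h_0.\tag{4.7}$$

*Step 2: A prior on $\mathcal P(\mathcal F,G)$.* Let $\nu_j(0)=1-\theta_j$ and $\nu_j(w)=\theta_j2^{-w}$ for integers $w\ge1$. Given $F$, assign independent weights to the points $v\in V_j'$. If $\xi_v=1$, take $w_v=\omega_j(p_v)$. If $\xi_v=0$, draw $w_v$ from $\nu_j$.

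Given the earlier bits and weights, $\xi_v=1$ still has probability $p_v$. Moreover, $p\,4^{\omega_j(p)}\le\theta_j^2$ whenever $\omega_j(p)\ge1$. So the conditional mean of $(3/2)^{w_v}$ is at most $1+3\theta_j+\theta_j^2\le e^{4\theta_j}$.

Put $S_j=\sum_{v\in V_j'}w_v$ and $\beta_j=2^{-j}b_j$. Then $\mathbb E(3/2)^{S_j}\le e^{2\beta_j}$. Say that level $j$ and its points are *kept* if $S_j\le16\beta_j$. Since $x\le2e^{x/5}$ and $e^{2/5}<3/2$,
$$\mathbb E[S_j\mathbb 1_{(S_j>16\beta_j)}]\le2e^{-16\beta_j/5}\,\mathbb Ee^{2S_j/5}\le2.\tag{4.8}$$

For $v\in V_j'$, write $h_v=h_j$ and $\mu_v=w_v/(16h_v^2)$. Define $\pi$ by giving each kept point mass $\mu_v/(2n)$, margin $h_v$ and Bayes label $F(v)$. Put the remaining mass at $x_0$, and let $2\eta-1=F$ off the kept points. Level $j$ has mass at most $2^{-j-1}G(h_j)$, so $\pi\in\mathcal P(\mathcal F,G)$.

*Step 3: The observations are close to a product law.* Put $s_v=1-2\xi_v$. Given $F$ and the weights, draw for every $v\in\bigcup_jV_j'$ independent Poisson counts $N_v^\pm$ and $\tilde N_v^\pm$ with means $\mu_v(1\pm s_vh_v)/2$. Let $O_v=(w_v,N_v^\pm,\tilde N_v^\pm)$, and let $P$ be the law of $(F(x_0),(O_v)_v)$.

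For $v\in V_j'$, let $Q_v$ be the law of $O_v$ when $w_v\sim\nu_j$ and $s_v=1$. Let $Q_v^w$ be its law when $w_v=w$ and $s_v=-1$. Let $Q$ be the product of the law of $F(x_0)$ and all the $Q_v$.

From $1+\chi^2(\mathrm{Poi}(a),\mathrm{Poi}(b))=e^{(a-b)^2/b}$ and $h_j\le1/2$, we obtain
$$1+\chi^2(Q_v^w,Q_v)=\frac1{\nu_j(w)}\exp\Big(\frac{w}{2(1-h_j^2)}\Big)\le\frac{2^w}{\nu_j(w)}.$$
Thus $\chi^2(Q_v^w,Q_v)$ is at most $2\theta_j$ for $w=0$, and at most $4^w/\theta_j$ for $w\ge1$.

Given the earlier bits and observations, $O_v$ has law $(1-p_v)Q_v+p_vQ_v^w$ with $w=\omega_j(p_v)$. The divergence of this law from $Q_v$ is at most
$$p_v^2\,\chi^2(Q_v^w,Q_v)\le2\theta_jp_v.$$
By convexity, removing the conditioning on the bits does not increase the mean divergence. The chain rule therefore gives
$$\mathrm{KL}(P,Q)\le\sum_j2\theta_jKd\le2d.\tag{4.9}$$

*Step 4: The risk.* Take a classifier whose maximal excess risk on $\mathcal P(\mathcal F,G)$ is $r$. For each kept $v$, form $N_v^\pm$ copies of $(v,\pm g(v))$. Add a Poisson number of copies of $(x_0,F(x_0))$, with mean $2n-\sum_{\text{kept}}\mu_v$, and shuffle. Given $F$ and the weights, this is an i.i.d. sample from $\pi$ whose size is $\mathrm{Poi}(2n)$.

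Apply the classifier to the first $n$ pairs, or return $g$ if there are fewer, and call the result $\hat f$. By Chebyshev's inequality, $\mathbb E\,\mathcal E(\hat f)\le r+2/n$.

Let $\hat S$ be the set of kept points where $\hat f\ne g$, and let $T=\sum_{v\in\hat S}(\tilde N_v^--\tilde N_v^+)$. We have
$$2n\mathcal E(\hat f)\ge\sum_{\text{kept}}\mu_vh_v|\xi_v-\mathbb 1_{\hat S}(v)|=\sum_{\text{kept}}\mu_vh_v\xi_v+\sum_{v\in\hat S}\mu_vh_vs_v.$$
The set $\hat S$ depends only on $F(x_0)$, the weights, the counts $N_v^\pm$ and auxiliary randomness. So the last sum has mean $-\mathbb ET$, and (4.8) yields
$$2nr+4\ge\sum_j\frac{W_j-2}{16h_j}-\mathbb ET.$$

Adjoin the same independent auxiliary randomness to $P$ and $Q$. Under $Q$, given everything except the counts $\tilde N$, the variable $\exp(h_0(\tilde N_v^--\tilde N_v^+))$ has mean
$$\exp\{\mu_v(\cosh h_0-1-h_v\sinh h_0)\}\le1,$$
because $h_v\ge h_0$. Hence $\mathbb E_Qe^{h_0T}\le1$. Now (4.2) and (4.9) give $\mathbb ET\le2d/h_0$. This proves (4.7). □

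PROPOSITION 4.6. *Let $\pi$ satisfy* (MA)$(G)$, *with $f^*$ arbitrary. For $l\le n$ and $0<\lambda\le1$, we have $l\,\mathcal R_l(\mathcal F,\lambda)\le C\Gamma^*/\lambda$.*

PROOF. Condition on $X_1,\dots,X_l$. Let $F=F(\sigma)$ attain the supremum in $\mathcal R_l$, and put $\xi_i=\mathbb 1_{(F(X_i)\ne f^*(X_i))}$. As in [9], we split by noise level:
$$I_{-1}=\{i:m(X_i)\le h_0/2\},\qquad I_J=\{i:m(X_i)>h_J/2\},$$
$$I_j=\{i:h_j/2<m(X_i)\le h_j\},\qquad0\le j<J.$$
The classical bound for VC classes ([6], Section 3) gives $\mathbb E_\sigma\sum_{I_{-1}}\sigma_i\xi_i\le C\sqrt{d|I_{-1}|}$.

For $j\ge0$, set
$$n_j=|I_j|,\qquad a_j=\frac d{h_j^2}+\mathbb E_\sigma\sum_{i\in I_j}\xi_i,\qquad L=1\vee\max_{j\ge0}\frac{n_j}{nG(h_j)}.$$
Let $v_j$ be the function $v$ of Lemma 4.3 for the index set $I_j$.

For $s\ge0$, consider a uniform subset $U\subset I_j$ of size $k=n_j\wedge\lfloor2^sn_jd/a_j\rfloor$. The mean of $\mathbb E_\sigma\sum_U\xi_i$ is at most $2^sd$. If $k=n_j$, then $v_j(U)=0$. Otherwise, by Lemma 4.2, the mean of $v_j(U)$ is at most $n_jd/(k+1)\le2^{-s}a_j$. Hence some $U$ satisfies both bounds with an extra factor 2.

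Let $U_{j,s}$ be the union of the sets so chosen at stages $0,\dots,s$. Then
$$|U_{j,s}|\le2^{s+1}Lb_j,\qquad\mathbb E_\sigma\sum_{U_{j,s}}\xi_i\le2^{s+2}d,\qquad v_j(U_{j,s})\le2^{1-s}a_j,$$
and also $v_j(\varnothing)\le a_j$. For each $s$, the sets $\{X_i:i\in U_{j,s}\}$, together with $F$ and $g=f^*$, are admissible for $\Gamma(2^{s+2}L)$. Lemma 4.3 and the Cauchy–Schwarz inequality in $j$ give
$$\begin{aligned}\mathbb E_\sigma\sum_{j\ge0}\sum_{I_j}\sigma_i\xi_i&\le\Big(\sum_jh_ja_j\Big)^{1/2}\sum_{s\ge0}\sqrt{2^{3-s}\,\Gamma(2^{s+2}L)}\\&\le C\Big(\sqrt L\,\Gamma^*\sum_jh_ja_j\Big)^{1/2}\le\frac\lambda2\sum_jh_ja_j+\frac{CL\Gamma^*}\lambda.\end{aligned}$$
Moreover, $\frac12\sum_jh_ja_j\le d/h_0+\mathbb E_\sigma\sum_im(X_i)\xi_i$. Averaging over the design, we get
$$l\,\mathcal R_l(\mathcal F,\lambda)\le C\sqrt{d\,\mathbb E|I_{-1}|}+d/h_0+C\Gamma^*\,\mathbb EL/\lambda.$$

By the definition of $h_0$, $\mathbb E|I_{-1}|\le nG(h_0/2)\le4d/h_0^2$. Each $n_j/(nG(h_j))$ has mean at most 1 and variance at most $1/(nG(h_0))\le h_0^2$. Thus $\mathbb EL\le1+(J+1)h_0\le2$. We conclude by (4.4). □

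PROOF OF THEOREMS 2.1 AND 2.2. If $d>n/4$, both follow from $\mathcal M_n\ge c$. Let $d\le n/4$. Proposition 4.5 gives $\Gamma^*\le Cn\mathcal M_n$. Proposition 4.6 lets us apply Lemma 4.4 with $l=n$ and $B=C\Gamma^*/n$. This proves Theorem 2.2.

By (4.3) and (4.4), $\psi_n(t)\le Ct\Gamma^*/n$. Integrating the tail bound of Lemma 4.4 for an ERM, we obtain
$$\mathcal M_n\le\sup_{\pi\in\mathcal P(\mathcal F,G)}\mathbb E\,\mathcal E(\hat f_n)\le C\Gamma^*/n\le C'\mathcal M_n.$$

It remains to show that $\Gamma^*\le C\Gamma(1)$. We now know that $\Gamma(K)\le C\log^2(2K)\Gamma^*$. So there is a numerical $K_0$ such that $\Gamma(K)/\sqrt K\le\Gamma^*/2$ for $K\ge K_0$. Consequently $\Gamma^*\le\Gamma(K_0)$.

In a configuration admissible for $\Gamma(K_0)$, give $v\in V_j$ the cost
$$\max\{1/b_j,\ \mathbb P(F(v)\ne g(v))/d\}\le1.$$
The total cost of $V_j$ is at most $2K_0$. Greedy packing splits $V_j$ into at most $4K_0+1$ parts of cost at most 1, each of which satisfies (2.2). By subadditivity of entropy, $\Gamma(K_0)\le(4K_0+1)\Gamma(1)$. □

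PROOF OF COROLLARY 2.3. The case $d>n/4$ is immediate, since then $\mathcal M_n\ge c$ and $\log M\ge cn$. Otherwise, Proposition 2.1 of [13] gives
$$\sum_jw_jR_n(f_j)\le\min_jR_n(f_j)+\frac{\log M}{2n}.$$
Average Theorem 2.2 with these weights and integrate in $t$, using (4.3).

For the last assertion, note that $H(F|_{V_j})\le\min(\log M,b_j)$. Splitting (2.1) according to whether $h_j>h$ gives $\Gamma_n\le2(\log M)/h+2nhG(h)$ for every $h$. □

PROOF OF COROLLARY 2.4. Let $\Sigma=\sum_jh_j^{-1}\log(1+b_j/d)$. Sauer's lemma gives $H(F|_{V_j})\le d\log(eb_j/d)$, so $\Gamma_n\le Cd\Sigma$.

For the converse, place $d$ disjoint infinite binary trees in $\mathcal X$. Let $\mathcal F$ consist of the rules equal to 1 exactly on one finite, possibly empty, path from the root of each tree. No two nodes of one tree are shattered, so $\mathcal F$ has dimension $d$.

Take $g\equiv-1$, let $V_j$ be the set of nodes at depth $\lfloor\log_2(b_j/d)\rfloor$, and let $F$ follow independent uniform paths of sufficient length. Then (2.2) holds, and $H(F|_{V_j})\ge d\log(1+b_j/d)-d\log4$. Together with (4.4), this gives $\Gamma_n\ge cd\Sigma$.

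Finally, the integral in the statement is of order $\Sigma$. Its part over $[h_j,2h_j]$ is at least half the $j$th term of $\Sigma$, and its part over $[h_j/2,h_j]$ is at most that term. The parts over $(0,h_0/2]$ and $[1/2,1]$ are at most $2/h_0$ and $\log(1+4b_J/d)$, respectively. □

PROOF OF PROPOSITION 2.5. Fix $t\ge\log(ek)$. For $i<j$, put $\Delta_{ij}=\mathbb P(f_i(X)\ne f_j(X))$, $x=t\vee\log(ej)$ and $y=4x/l$. By Bernstein's inequality, outside an event of probability $4e^{-4x}$,
$$|(R-R_l)(f_i)-(R-R_l)(f_j)|\le\sqrt{2\Delta_{ij}y}+2y/3,\qquad|\hat\Delta_{ij}-\Delta_{ij}|\le\Delta_{ij}/2+4y/3.$$
The second inequality shows that the right side of the first is at most $T_{ij}(x)$. Since $e^{-4x}\le e^{-t}(ej)^{-3}$, these bounds hold for all pairs with probability at least $1-e^{-t}$. We work on this event.

Let $k^*\ge k$ be the largest integer with $\log(ek^*)\le t$. Every switch after step $k^*$ decreases the true risk, so $\mathcal E(f_{\hat\jmath})\le\mathcal E(f_{j_{k^*}})$. By (2.3),
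$$R_l(f_{j_{k^*}})\le R_l(f_{j_k})\le R_l(f_k)+T_{j_k,k}(t).$$
Therefore
$$\mathcal E(f_{j_k})\le\mathcal E(f_k)+2T_{j_k,k}(t),\qquad\mathcal E(f_{j_{k^*}})\le\mathcal E(f_{j_k})+T_{j_k,j_{k^*}}(t).$$

For $i,j\le k^*$ and $0<\lambda,h\le1$, we have $T_{ij}(t)\le\lambda h\Delta_{ij}+Ct/(\lambda lh)$. By (4.1),
$$T_{ij}(t)\le\lambda(\mathcal E(f_i)+\mathcal E(f_j))+C\psi_l(t)/\lambda.$$
Taking $\lambda=\varepsilon/20$ gives $\mathcal E(f_{\hat\jmath})\le(1+\varepsilon)\mathcal E(f_k)+C\psi_l(t)/\varepsilon$. Integrate over $t\ge\log(ek)$. □

PROOF OF THEOREM 3.1. Fix $k$, and let $d$ be the dimension of $\mathcal F_k$. We may assume $d\le n/4$. Use Propositions 4.5 and 4.6 and Lemma 4.4 with $l=\lfloor n/2\rfloor$, and integrate the tail using (4.3). The ERM over $\mathcal F_k$ then has expected excess risk at most
$$(1+\varepsilon/3)\inf_{\mathcal F_k}\mathcal E+C\mathcal M_n(\mathcal F_k,G)/\varepsilon.$$
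Now apply Proposition 2.5 with $\varepsilon/3$, conditionally on the first subsample. The second assertion follows from $\psi_n(\log(ek))\le(1+B)\psi_n(d)$ and (4.3). □

PROOF OF THEOREM 3.2. Constants may now depend on $A,c_0,\alpha,\rho$. Put $\gamma=\rho/(1+\rho)$ and $l=\lfloor n/2\rfloor$. Condition (ii) implies (MA)$(G)$ for some $G$ with $G(t)\le Ct^\alpha$ if $\alpha<\infty$, and with $G(1/(4c_0))=0$ if $\alpha=\infty$.

*Upper bound.* Let $\rho'=\lceil n\rho\rceil/n$ and $\mathcal F=\mathcal G_{\rho'}$. This class contains $f^*$ and has rank at most $Cn^2$ in the list.

The rules in one bracket of size $\delta$ have, in expectation, at most $(1+\delta)^k$ traces on $X_1,\dots,X_k$. Take $\delta=k^{-1/(1+\rho')}$. By Jensen's inequality, for $k\le n$,
$$\mathbb E\log\big|\mathcal F|_{X_1,\dots,X_k}\big|\le(A+1)k^{\rho'/(1+\rho')}\le2(A+1)k^\gamma.$$

Define $\xi$ as in Proposition 4.6, with $\lambda=1/60$, and let $a=l^{-1}\mathbb E\sum_i\xi_i$. Let $U^k$ consist of the first $k$ indices in an independent uniform ordering of $\{1,\dots,l\}$. Compute $H$ and $v$ conditionally on the design and the ordering. Then
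$$\mathbb EH(\xi_{U^k})\le Ck^\gamma,\qquad\mathbb Ev(U^k)\le l\min(a,Ck^{\gamma-1}).$$
To see the second bound, note that the mean conditional variance of the next bit is nonincreasing in $k$. Since $p(1-p)\le\mathsf h(p)$, its first $k$ values sum to at most $\mathbb EH(\xi_{U^k})$.

Lemma 4.3 with $U_s=U^{2^s\wedge l}$ now gives
$$\frac1l\mathbb E\sum_i\sigma_i\xi_i\le\frac C{\sqrt l}\sum_{1\le2^s<2l}\min(a,2^{s(\gamma-1)})^{1/2}\,2^{s\gamma/2}.$$
Let $l^{-1/2}\le h\le1$. The terms with $2^s\le lh^2$ contribute at most
$$C\sqrt{a(lh^2)^\gamma/l}\le\lambda ha+Ch(lh^2)^{\gamma-1}.$$
Also $l^{-1}\mathbb E\sum_im(X_i)\xi_i\ge h(a-G(h))$. Consequently,
$$\mathcal R_l(\mathcal F,\lambda)\le hG(h)+Ch(lh^2)^{\gamma-1}+\frac C{\sqrt l}\sum_{lh^2<2^s<2l}2^{s(\gamma-1/2)}.$$
The last term is at most $Ch(lh^2)^{\gamma-1}$ if $\rho<1$, at most $Cl^{-1/2}\log(e/h)$ if $\rho=1$, and at most $Cl^{\gamma-1}$ if $\rho>1$.

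For $\alpha<\infty$, choose $h=l^{-1/(2+\alpha+\alpha\rho)}$, so that $h(lh^2)^{\gamma-1}=h^{1+\alpha}$. For $\alpha=\infty$, choose $h=1/(4c_0)$, which is allowed except for boundedly many $n$. In each case $\mathcal R_l(\mathcal F,\lambda)\le Cr_n$.

Lemma 4.4 and Proposition 2.5, with $\varepsilon=1$, give
$$\mathbb E\,\mathcal E(\tilde f_n)\le Cr_n+C\psi_n(\log n).$$
The last term is at most $C(\log n/n)^{(1+\alpha)/(2+\alpha)}$, with exponent 1 if $\alpha=\infty$. This is at most $Cr_n$ unless $\alpha=0$ and $\rho<1$.

In that remaining case, take instead a fixed rational $\rho'\in(\rho,1)$, and repeat the argument with $\gamma=\rho'/(1+\rho')$ and $h=l^{-1/2}$. The rank of $\mathcal G_{\rho'}$ is now constant, and all terms are at most $Cn^{-1/2}$. The constants in these estimates are uniform for $\rho$ in a compact subset of $(0,1)$.

*Lower bound.* Take points $x_0,\dots,x_N$ shattered by $\mathcal G_\rho$, with $N$ arbitrarily large. Give $x_i$ mass $p_i=i^{-1-1/\rho}/(1+\rho)$ for $i\ge1$, and give $x_0$ the rest. Then $\sum_{i>k}p_i\le k^{-1/\rho}$. So every class has $\delta$-entropy with bracketing at most $(\lceil\delta^{-\rho}\rceil+1)\log2\le3\delta^{-\rho}$, and (i) holds.

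If $\alpha=\infty$, take all $m_i=1$. Otherwise put $h=n^{-1/(2+\alpha+\alpha\rho)}$ and $i_0=\lceil h^{-\alpha\rho}\rceil$, and take
$$m_i=1\quad(i\le i_0),\qquad m_i=1\wedge(np_i)^{-1/2}\quad(i>i_0).$$
The points with $i>i_0$ have margins at least $h$ and total mass at most $h^\alpha$. Hence (ii) holds.

We apply Lemma 4.1 to three ranges of indices.

- For every $\alpha$, the indices $i>n^\gamma$ contribute at least $cn^{-1/(1+\rho)}$.
- For $\alpha<\infty$, the indices $i_0<i\le2i_0$ contribute at least $ch^{1+\alpha}$.
- For $\alpha<\infty$ and $\rho=1$, each index $i_0<i\le\sqrt n$ contributes at least $c/(i\sqrt n)$. Since $i_0\le2n^{\alpha/(2+2\alpha)}$, their sum is at least $cn^{-1/2}\log n$ for large $n$.

These bounds cover all cases in the definition of $r_n$. □
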